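\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}

\DeclareMathOperator{\el}{el}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\uf}{\mathcal{UF}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Cosh}{\mathsf{Cosh}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tint}{\textstyle\int\!}

\begin{document}
\title[Iterated ultrafilters and classifying toposes]{Iterated ultrafilters, measurable cardinals and locally connected classifying toposes}
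\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garner described the locally connected classifying topos of a small De Morgan pretopos in terms of ultrafilters. We give a construction, in ZFC, which applies to every small pretopos, and indeed to every small site. The ultrafilter functor turns out to be the second term of a transfinite sequence, obtained by iterating the dual of Grothendieck's plus construction. We prove that this iteration always converges, so that it computes the cosheafification of any set-valued functor. Its limit provides the required site, and extends to arbitrary sites Garner's classification of finite-coproduct-preserving functors.

We then find the exact number of steps needed: a given ordinal suffices for all small pretoposes if and only if it is at least as large as some measurable cardinal. In particular, Garner's topos need not be locally connected without the De Morgan hypothesis. For countable sites we also describe the limit directly, in terms of path components of models.
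\end{abstract}
\maketitle

\section{Introduction}

An object $X$ of an extensive category $\C$ need not decompose into connected components, but there is a natural substitute for the set of these: the set $\beta X$ of \emph{ultrafilters} on the Boolean algebra of summands of $X$. Building on B\"orger~\cite{Borger}, Garner~\cite{Garner} showed that $\beta$ governs all finite-coproduct-preserving functors out of $\C$. If $\E$ is a locally connected Grothendieck topos, such functors $\C\to\E$ are equivalent to arbitrary functors $\uf_\C\to\E$, where $\uf_\C$ is a category of ultrafilters in $\C$~\cite[Theorem~26]{Garner}. From this he deduced that a small pretopos $\C$ has a \emph{locally connected classifying topos} of the form $\Sh(\uf_\C)$, provided that $\C$ is \emph{De Morgan}~\cite[Theorem~42]{Garner}.

The proviso is not needed for existence. By work of Funk~\cite{Funk99}, every Grothendieck topos has a locally connected coclosure; but this is obtained from the adjoint functor theorem, and the point of Garner's theorem is to exhibit a site. He leaves the role of the De Morgan property unexplained, and his extension to non-coherent De Morgan toposes assumes a proper class of strongly compact cardinals~\cite[Remark~44]{Garner}.

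The purpose of this paper is to remove all of these hypotheses. For a site $\C$ and a functor $F\colon\C\to\Set$, put
\[
 (HF)X=\lim_{S\text{ covering }X}\ \colim_{(Y\to X)\in S}FY .
\]
There is a natural map $HF\to F$, so we may define functors $\beta_\alpha\colon\C\to\Set$ by $\beta_0=1$, $\beta_{\alpha+1}=H\beta_\alpha$, and by taking limits at limit ordinals. When $\C$ is a pretopos, $\beta_2$ is the ultrafilter functor $\beta$, and the sheaf topos on its category of elements $\el\beta_2$ is Garner's $\Sh(\uf_\C)$. Our main result, Theorem~\ref{thm:main} below, says that in general one should simply keep going.

\begin{Thm*}
Let $\C$ be a site with at most $\kappa$ arrows and covering sieves, where $\kappa$ is infinite. The sequence $(\beta_\alpha)$ becomes constant, with value $\beta_\infty$, at some stage below $(2^{2^\kappa})^+$. The topos $\Sh(\el\beta_\infty)$ is a locally connected classifying topos for $\C$; and for each locally connected Grothendieck topos $\E$, the categories of $\E$-valued cosheaves on $\C$ and on $\el\beta_\infty$ are equivalent.
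\end{Thm*}

For small extensive categories and small De Morgan pretoposes we have $\beta_\infty=\beta$, and we recover the two statements quoted above.

The substance of the theorem is convergence, which we prove for an arbitrary starting functor $F$; the limit is then the \emph{cosheafification} of $F$. The operation $H$ is well known, as is the fact that applying it twice does not yield a cosheaf of sets, since cofiltered limits are not exact~\cite{Curry,Prasolov}. Prasolov~\cite{Prasolov} shows that two steps do suffice if one allows values in pro-sets. For values in sets, he proves existence by the theory of locally presentable categories, and Funk~\cite[Theorem~6.3]{Funk95} sketches an explicit description over complete metric spaces. Our iteration is a relative of Gleason's locally connected refinement of a space~\cite{Gleason}, and of the terminal-coalgebra chain of an accessible endofunctor. The standard convergence theorem for the latter~\cite{Worrell} (see also~\cite[Theorem~4.1]{AMM}) requires preservation of monomorphisms, which fails for $H$, so we need a different argument.

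It is natural to hope that for pretoposes, whose covers are finite, some fixed small number of steps would do. Our second result, proved as Theorem~\ref{thm:length}, gives the optimal bound.

\begin{Thm*}
For an ordinal $\alpha$, the topos $\Sh(\el\beta_\alpha)$ is a locally connected classifying topos for every small pretopos if and only if there is a measurable cardinal $\mu\leqslant\alpha$.
\end{Thm*}

So the least uniform bound is the first measurable cardinal, and if there is no such cardinal then there is no uniform bound. The counterexamples are propositional theories, for which $\Sh(\el\beta_\alpha)$ is not even locally connected. Taking $\alpha=2$ shows that Garner's theorem becomes false if ``De Morgan'' is deleted.

For countable theories the limit can nonetheless be described without any iteration. Our last result, Theorem~\ref{thm:paths}, is in the spirit of Moerdijk and Wraith's theorem that connected, locally connected toposes are path-connected~\cite{MW}.

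\begin{Thm*}
If $\C$ is a countable site, then $\beta_\infty X$ is the set of path components of pairs $(M,x)$, where $M$ is a model of $\C$ in $\Set$ and $x\in MX$.
\end{Thm*}

This description fails for uncountable pretoposes (Example~\ref{ex:spaces}). We also make no claim that the bound $(2^{2^\kappa})^+$, for sites of a given size, is best possible.

\section{Background}

\subsection{Sites, cosheaves and models}
We use a weak notion of site, which allows countable data to present a countable site. It yields the same toposes as the usual one~\cite[Proposition~C2.1.9]{Elephant}.

\begin{Defn}
A \emph{site} is a small category $\C$ with a set $J(X)$ of \emph{covering} sieves on each object $X$, such that maximal sieves cover and covering sieves are stable under pullback. It has \emph{size at most $\kappa$} if it has at most $\kappa$ arrows and at most $\kappa$ covering sieves.
\end{Defn}

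Let $\E$ be a Grothendieck topos. For $F\colon\C\to\E$ and a sieve $S$ on $X$, write $F(S)=\colim_{(Y\to X)\in S}FY$. When $\E=\Set$, its elements are classes $[f,y]$ with $f\colon Y\to X$ in $S$ and $y\in FY$; two pairs give the same class when they are linked by a finite zigzag of identifications $[fg,z]=[f,F(g)z]$. If $S$ is generated by a family $(Y_i\to X)$ whose pairwise pullbacks exist, there is a coequaliser
\begin{equation}\label{eq:coeq}
 \textstyle\sum_{i,j}F(Y_i\times_XY_j)\rightrightarrows\sum_iFY_i\longrightarrow F(S).
\end{equation}

We call $F$ a \emph{cosheaf} if $F(S)\to FX$ is invertible for every covering sieve $S$, and a \emph{model} if it is flat and sends covering sieves to jointly epimorphic families. This gives full subcategories $\Cosh(\C,\E)$ and $\Mod(\C,\E)$ of $[\C,\E]$. When no codomain is mentioned, it is $\Set$. By Diaconescu's theorem~\cite[\S VII.7]{MM}, models in $\E$ are equivalent to geometric morphisms $\E\to\Sh(\C)$. Since inverse image functors preserve colimits, every model is a cosheaf.

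We regard a small \emph{pretopos} as a site whose covering sieves are those generated by finite jointly epimorphic families; its models are then the pretopos morphisms. A small \emph{extensive} category has a site structure given by the sieves generated by finite coproduct decompositions. By~\eqref{eq:coeq}, the cosheaves for this are the finite-coproduct-preserving functors.

Recall that $\E$ is \emph{locally connected} if the constant-object functor $\Delta\colon\Set\to\E$ has a left adjoint $\pi_0$.

\begin{Defn}
A \emph{locally connected classifying topos} for a site $\C$ is a locally connected Grothendieck topos $\mathcal L$ with a model $\eta\colon\C\to\mathcal L$ such that, for each locally connected $\E$, the assignment $f\mapsto f^*\eta$ is an equivalence from geometric morphisms $\E\to\mathcal L$ to $\Mod(\C,\E)$.
\end{Defn}

For pretoposes this is the notion of~\cite{Garner}; in general, it is the coclosure of $\Sh(\C)$ in the sense of~\cite{Funk99}.

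\subsection{Categories of elements}
The material of this section is essentially contained in the theory of complete spreads~\cite{BF,Funk99}, and we follow the method of~\cite[\S\S5.1 and 6.1]{Garner}.

For $F\colon\C\to\Set$, we make the category of elements $\el F$ into a site. The covering sieves on $(X,x)$ are the sieves $S_x$, for $S\in J(X)$, consisting of the maps into $(X,x)$ whose underlying arrow is in $S$. The connected components of $S_x$ form the fibre of $F(S)\to FX$ over $x$. So \emph{$F$ is a cosheaf just when every covering sieve of $\el F$ is connected}, which includes being non-empty.

Since coproducts in a Grothendieck topos $\E$ are disjoint and stable, there is an equivalence
\begin{equation}\label{eq:int}
 \tint\,\colon[\el F,\E]\simeq[\C,\E]/\Delta F,\qquad(\tint B)X=\sum_{x\in FX}B(X,x).
\end{equation}

\begin{Lemma}\label{lem:int}
$B\colon\el F\to\E$ is a cosheaf, or a model, if and only if $\tint B$ is one.
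\end{Lemma}
\begin{proof}
The map $(\tint B)(S)\to(\tint B)X$ is the coproduct of the maps $B(S_x)\to B(X,x)$. So it is invertible, or epimorphic, just when they all are. A functor into $\E$ is flat just when its internal category of elements is cofiltered~\cite[Theorem~B3.2.7]{Elephant}, and these internal categories for $B$ and $\tint B$ are isomorphic.
\end{proof}

Thus $\Sh(\el F)$ classifies models $M$ of $\C$ equipped with a map $M\to\Delta F$. We write $\eta\colon\C\to\Sh(\el F)$ for the generic such model.

\begin{Prop}\label{prop:el}
Suppose that every cosheaf admits exactly one map to $F$. For each locally connected $\E$, the functor~\eqref{eq:int} induces equivalences
\[
 \Cosh(\el F,\E)\simeq\Cosh(\C,\E)\quad\text{and}\quad\Mod(\el F,\E)\simeq\Mod(\C,\E).
\]
If $F$ is itself a cosheaf, then $\Sh(\el F)$ is locally connected, and so is a locally connected classifying topos for $\C$.
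\end{Prop}
\begin{proof}
If $A\colon\C\to\E$ is a cosheaf, so is $\pi_0A$. Hence there is exactly one map $\pi_0A\to F$, and so exactly one map $A\to\Delta F$. The equivalences now follow from Lemma~\ref{lem:int}. If $F$ is a cosheaf, the covering sieves of $\el F$ are connected, so that constant presheaves on $\el F$ are sheaves. The colimit functor is then left adjoint to $\Delta$.
\end{proof}

\section{The main theorem}

By Proposition~\ref{prop:el}, our task is to construct the terminal cosheaf on a site $\C$. We will construct the cosheafification of any $F\colon\C\to\Set$.

\subsection{The dual plus construction}
\begin{Defn}
Let $(HF)X=\lim_{S\in J(X)}F(S)$, where $J(X)$ is ordered by inclusion, and write $z_S$ for the components of $z\in(HF)X$. For $g\colon X\to X'$, the $S'$-component of $HF(g)z$ is the image of $z_{g^*S'}$ under $[f,y]\mapsto[gf,y]$. Projection at the maximal sieve defines $\eps_F\colon HF\to F$.
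\end{Defn}

This gives an endofunctor $H$ of $[\C,\Set]$ and a natural transformation $\eps\colon H\Rightarrow1$. Each component $z_S$ maps to $\eps z$ in $FX$. If $f\colon Y\to X$ lies in $S$, then $f^*S$ is maximal, and so
\begin{equation}\label{eq:key}
 (HF(f)w)_S=[f,\eps w]\qquad\text{for all }w\in(HF)Y.
\end{equation}
Part (i) of the next lemma says that $H$ is well-copointed, dually to~\cite{Kelly}.

\begin{Lemma}\label{lem:H}
\begin{enumerate}[(i)]
\item $H\eps_F=\eps_{HF}$.
\item If $F$ is a cosheaf, then $\eps_F$ is invertible. If $\eps_F$ has a section, then $F$ is a cosheaf.
\item Each map from a cosheaf to $F$ lifts uniquely through $\eps_F$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (i), let $z\in(HHF)X$ have $z_S=[f,w]$. Then $\eps_{HF}z=HF(f)w$, whose $S$-component is $[f,\eps w]=(H\eps_F\,z)_S$ by~\eqref{eq:key}.

The first claim of (ii) is clear. If $s$ is a section of $\eps_F$, then $x\mapsto(sx)_S$ is a section of $F(S)\to FX$. It is surjective, since $[f,y]=[f,\eps sy]=(sF(f)y)_S$ by~\eqref{eq:key}. So $F(S)\to FX$ is bijective.

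For (iii), a map $\varphi\colon G\to F$ with $G$ a cosheaf has the lift $H\varphi\circ\eps_G^{-1}$. Any lift $\psi$ satisfies $H\varphi=H\eps_F\circ H\psi=\eps_{HF}\circ H\psi=\psi\circ\eps_G$, and so is this one.
\end{proof}

Now put $F_0=F$, $F_{\alpha+1}=HF_\alpha$, and $F_\lambda=\lim_{\alpha<\lambda}F_\alpha$ for limit $\lambda$. The connecting maps $p_{\alpha,\gamma}\colon F_\alpha\to F_\gamma$, for $\alpha\geqslant\gamma$, are built from $\eps$ and the limit projections. They satisfy
\begin{equation}\label{eq:Hp}
 Hp_{\alpha,\gamma}=p_{\alpha+1,\gamma+1};
\end{equation}
indeed, for $\alpha>\gamma$ we have
$Hp_{\alpha,\gamma}=H\eps\circ Hp_{\alpha,\gamma+1}=\eps\circ Hp_{\alpha,\gamma+1}=p_{\alpha,\gamma+1}\circ\eps$.
By Lemma~\ref{lem:H}(iii) and induction, \emph{each map from a cosheaf to $F$ lifts uniquely to each $F_\alpha$}. So if some $F_\alpha$ is a cosheaf, it is the coreflection of $F$ into cosheaves, and the sequence is constant from then on.

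\subsection{Convergence}
Fix an infinite cardinal $\kappa$ such that $\C$ has size at most $\kappa$. Call a functor $\C\to\Set$ \emph{small} if it has at most $\kappa$ elements in all. Representables are small, and there are at most $2^\kappa$ small functors up to isomorphism.

\begin{Lemma}\label{lem:small}
\begin{enumerate}[(i)]
\item Any $\varphi\colon G\to HF$ with $G$ small factors through $HG'\to HF$ for some small subfunctor $G'\subseteq F$.
\item Any $\kappa$ elements of a cosheaf $F$ lie in a small subfunctor which is a cosheaf.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (i), choose a representative of $\varphi(x)_S$ for each $x$ and $S$. Compatibility of these components and naturality of $\varphi$ amount to at most $\kappa$ equations in sets $F(S)$; choose a zigzag witnessing each. Let $G'$ be generated by all the elements used.

For (ii), let $G_0$ be generated by the given elements. Enlarge each $G_n$ to a small $G_{n+1}$ containing, for each $S\in J(X)$, a representative in $F(S)$ of each element of $G_nX$, and a zigzag between any two pairs from $G_n$ which have the same image in $FX$. Then $\bigcup_nG_n$ is a cosheaf.
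\end{proof}

The key step is that a map which lifts far enough comes from a cosheaf.

\begin{Lemma}\label{lem:lift}
Let $\nu\geqslant\kappa$ be a cardinal and $\gamma<(2^\nu)^+$, and suppose that $F_\gamma$ has at most $2^\nu$ elements. There is an ordinal $\delta$ with $\gamma\leqslant\delta<(2^\nu)^+$ such that every map from a small functor to $F_\gamma$ which lifts to $F_\delta$ factors through a small cosheaf.
\end{Lemma}
\begin{proof}
Up to isomorphism, there are at most $2^\nu$ pairs $(G,\varphi\colon G\to F_\gamma)$ with $G$ small. For each pair which fails to lift to some $F_\alpha$ with $\gamma\leqslant\alpha<(2^\nu)^+$, choose such an $\alpha$. Let $\delta<(2^\nu)^+$ be an upper bound for $\gamma$ and all these ordinals. Then every pair which lifts to $F_\delta$ also lifts to $F_{\delta+1}=HF_\delta$.

Let $(G_0,\varphi_0)$ be such a pair. By Lemma~\ref{lem:small}(i), its lift to $HF_\delta$ is of the form $H\psi\circ s_0$, with $s_0\colon G_0\to HG_1$, $\psi\colon G_1\to F_\delta$ and $G_1$ small. Put $\varphi_1=p_{\delta,\gamma}\psi$ and $t_0=\eps s_0\colon G_0\to G_1$. Then $\varphi_0=\varphi_1t_0$, and $(G_1,\varphi_1)$ again lifts to $F_\delta$. Repeating, we obtain maps $s_n\colon G_n\to HG_{n+1}$ and $t_n=\eps s_n$ with $\varphi_n=\varphi_{n+1}t_n$. So $\varphi_0$ factors through the colimit $G$ of the $t_n$, which is small. By Lemma~\ref{lem:H}(i),
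\[
 s_{n+1}t_n=\eps\circ Hs_{n+1}\circ s_n=H\eps\circ Hs_{n+1}\circ s_n=Ht_{n+1}\circ s_n .
\]
Hence the $s_n$ induce a map $G\to HG$, which is a section of $\eps_G$. Thus $G$ is a cosheaf by Lemma~\ref{lem:H}(ii).
\end{proof}

\begin{Thm}\label{thm:conv}
If $\C$ has size at most $\kappa$ and $F\colon\C\to\Set$ has at most $2^\kappa$ elements, then $F_\alpha$ is the cosheafification of $F$ for some $\alpha<(2^{2^\kappa})^+$.
\end{Thm}
\begin{proof}
Let $T_\alpha\subseteq F_\alpha$ be the union of the images of all maps from cosheaves. By Lemma~\ref{lem:small}(ii), small cosheaves suffice here. Let $\delta_0<(2^\kappa)^+$ be given by Lemma~\ref{lem:lift} with $\gamma=0$ and $\nu=\kappa$.

(i) \textbf{Amalgamation.} Suppose that $\alpha\geqslant\delta_0$, that $G_1,G_2$ are small cosheaves over $F_\alpha$, and that $x_i\in G_iX$ have the same image in $F_\alpha X$. The pushout $P$ of $G_1\leftarrow\C(X,-)\to G_2$ is small and maps to $F_\alpha$. So $P\to F$ lifts to $F_{\delta_0}$, and therefore factors through a small cosheaf $G$. We thus have maps $G_i\to G$ over $F$ which identify $x_1$ with $x_2$. By uniqueness of lifts, they commute with the lifts to every term of the sequence.

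(ii) \textbf{For $\alpha'\geqslant\alpha\geqslant\delta_0$, the map $T_{\alpha'}\to T_\alpha$ is invertible and $T_\alpha$ is a cosheaf.} The map is surjective because maps from cosheaves lift, and injective by (i). For $S\in J(X)$, the map $T_\alpha(S)\to T_\alpha X$ is clearly surjective. Suppose that $[f_1,y_1]$ and $[f_2,y_2]$ have the same image under it, where $y_i$ comes from $y_i'$ in a small cosheaf $G_i$. Apply (i) to the elements $G_i(f_i)y_i'$. The images of the $[f_i,y_i']$ in $G(S)$ then agree in $GX$, and so are equal. Applying $G\to T_\alpha$ gives $[f_1,y_1]=[f_2,y_2]$.

(iii) \textbf{The remaining elements disappear.} By induction, $F_\alpha$ has at most $2^{2^\kappa}$ elements for each $\alpha<(2^\kappa)^+$. So Lemma~\ref{lem:lift} applies with $\gamma=\delta_0$ and $\nu=2^\kappa$, and yields $\delta_1<(2^{2^\kappa})^+$. We claim that for every $\xi$, the image of $p_{\delta_1+\xi,\delta_0+\xi}$ lies in $T_{\delta_0+\xi}$.

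For $\xi=0$, apply the conclusion of the lemma to representables. If the claim holds for $\xi$, then by~\eqref{eq:Hp} the map for $\xi+1$ factors through $HT_{\delta_0+\xi}$, which is a cosheaf by (ii); so the claim holds for $\xi+1$. If $\xi$ is a limit, then each element in the image projects into $T_{\delta_0+\xi'}$ for all $\xi'<\xi$. By (ii), these projections come from a single element of $T_{\delta_0+\xi}$, which must be the given one.

Finally take $\xi=\delta_1\cdot\omega<(2^{2^\kappa})^+$. Then $\delta_1+\xi=\delta_0+\xi=\xi$, so the claim says that $F_\xi=T_\xi$. This is a cosheaf by (ii).
\end{proof}

\subsection{The main theorem}
From now on, we write $\beta_\alpha$ for $F_\alpha$ in the case $F=1$. Every cosheaf admits exactly one map to each $\beta_\alpha$, so Theorem~\ref{thm:conv} and Proposition~\ref{prop:el} combine to give:

\begin{Thm}\label{thm:main}
Let $\C$ be a site of size at most $\kappa$, where $\kappa$ is infinite. The sequence $(\beta_\alpha)$ becomes constant at some stage below $(2^{2^\kappa})^+$, and its eventual value $\beta_\infty$ is the terminal cosheaf. For each locally connected Grothendieck topos $\E$, the functor~\eqref{eq:int} gives an equivalence
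\[
 \Cosh(\el\beta_\infty,\E)\simeq\Cosh(\C,\E),
\]
and $\Sh(\el\beta_\infty)$ is a locally connected classifying topos for $\C$.
\end{Thm}

A \emph{pointed model at $X$} is a model $M$ in $\Set$ together with an element $x\in MX$. Its \emph{$\alpha$-type} $\tau_\alpha(x)\in\beta_\alpha X$ is the image of $x$ under the unique map $M\to\beta_\alpha$. Types are natural in $X$, and are preserved by the connecting maps. By~\eqref{eq:key}, if $f\in S$ and $x=M(f)y$, then
\begin{equation}\label{eq:type}
 \tau_{\alpha+1}(x)_S=[f,\tau_\alpha(y)].
\end{equation}

\begin{Lemma}\label{lem:type}
Let $W$ be a connected, locally connected space, $N$ a model of $\C$ in $\Sh(W)$, and $x$ a global section of $NX$. Then the stalks $(N_w,x_w)$, for $w\in W$, all have the same $\alpha$-type.
\end{Lemma}
\begin{proof}
Each map $N_w\to\beta_\alpha$ factors through the cosheaf $\pi_0N$, and all the $x_w$ lie in the same component of $NX$.
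\end{proof}

\subsection{Relation to ultrafilters}
We now explain how the results of~\cite{Garner} sit inside Theorem~\ref{thm:main}.

\begin{Prop}\label{prop:beta}
If $\C$ is a small pretopos or a small extensive category, then $\beta_2$ is the ultrafilter functor $\beta$.
\end{Prop}
\begin{proof}
The empty sieve covers $0$, so all three of $\beta_1$, $\beta_2$ and $\beta$ vanish there. If $X$ is not initial, each covering sieve on $X$ has $0\to X$ as an initial object, and so $\beta_1X=1$.

Let $S$ be generated by a finite cover $(Y_i\to X)$ of such an $X$. By~\eqref{eq:coeq}, $\beta_1(S)$ is the set of components of the graph whose vertices are the $i$ with $Y_i\neq0$, and in which $i,j$ are adjacent when $Y_i\times_XY_j\neq0$. For each component, take the union of the images of its $Y_i$. This gives a finite partition of $X$ into non-zero summands, which generates a sieve $S'$. Among sieves generated by such partitions, $S'$ is the least containing $S$; and $\beta_1(S)\to\beta_1(S')$ is bijective. So the limit defining $\beta_2X$ may be taken over partitions alone. An element of it is a compatible choice of one block from each partition, which is the same as an ultrafilter of summands. Under this identification, maps of $\C$ act by pushforward.
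\end{proof}

\begin{Ex}
If $\C$ is small and extensive, then $\beta$ preserves finite coproducts~\cite[Proposition~20]{Garner}, so $\beta_\infty=\beta$. Each covering sieve on $(X,\U)$ in $\el\beta$ is generated by the inclusion of one summand in $\U$. So a cosheaf on $\el\beta$ is a functor inverting these inclusions, that is, a functor on $\uf_\C$. The equivalence of Theorem~\ref{thm:main} is thus that of~\cite[Theorem~26]{Garner}.
\end{Ex}

\begin{Ex}
If $\C$ is a small pretopos, then by~\eqref{eq:coeq} we have $\beta_\infty=\beta$ just when
\[
 \beta(Y\times_XY)\rightrightarrows\beta Y\longrightarrow\beta X
\]
is a coequaliser for every regular epimorphism $Y\to X$. When $\C$ is De Morgan, the proofs of~\cite[Proposition~39 and Theorem~42]{Garner} show that $\beta(Y\times_XY)\to\beta Y\times_{\beta X}\beta Y$ and $\beta Y\to\beta X$ are surjective, so that this holds. The effect of the De Morgan property is therefore to stop the iteration at $\beta_2$.
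\end{Ex}

\begin{Rk}\label{rk:same}
For every small pretopos, $\Sh(\el\beta_2)$ is equivalent to Garner's $\Sh(\uf_\C)$. Indeed, a model of $\el\beta$ inverts the summand inclusions above, since they are monic and generate covering sieves; so it is a functor on $\uf_\C$. The proofs of~\cite[Proposition~36 and Theorem~42]{Garner} show that a functor $B$ on $\uf_\C$ is flat and cover-preserving just when $\tint B$ is a pretopos morphism, and this part of the argument uses neither local connectedness nor the De Morgan property. By Lemma~\ref{lem:int}, the two toposes thus have the same models in every Grothendieck topos.
\end{Rk}

\section{The length of the iteration}

In this section we determine how many steps are needed to deal with all pretoposes at once. Measurable cardinals are taken to be uncountable.

\begin{Thm}\label{thm:length}
For an ordinal $\alpha$, the following are equivalent:
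\begin{enumerate}[(i)]
\item there is a measurable cardinal $\mu\leqslant\alpha$;
\item for every small pretopos, $\beta_\alpha$ is a cosheaf;
\item for every small pretopos, $\Sh(\el\beta_\alpha)$ is a locally connected classifying topos;
\item for every small pretopos, $\Sh(\el\beta_\alpha)$ is locally connected.
\end{enumerate}
\end{Thm}

Here (ii)~$\Rightarrow$~(iii) is Proposition~\ref{prop:el}, and (iii)~$\Rightarrow$~(iv) is trivial. We prove (i)~$\Rightarrow$~(ii) and (iv)~$\Rightarrow$~(i) in turn.

\subsection{The upper bound}
We exploit the fact, familiar from~\cite{Blass}, that ultraproducts over a countably complete ultrafilter are exact.

\begin{Prop}
If $\mu$ is measurable and $\C$ is a small pretopos, then $\beta_\mu$ is a cosheaf.
\end{Prop}
\begin{proof}
Let $\U$ be a non-principal $\mu$-complete ultrafilter on $\mu$; it contains every final segment. We form ultraproducts $\Pi_\U$ of sets using functions defined on members of $\U$, and ultraproducts of functors pointwise. The functor $\Pi_\U$ preserves finite coproducts. It also preserves coequalisers: if $x_i$ and $y_i$ are linked by a zigzag for almost all $i$, then by countable completeness the shape of the zigzag is constant on a member of $\U$.

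Let $(G_i)_{i<\mu}$ be functors $\C\to\Set$. Since each covering sieve $S$ is finitely generated, \eqref{eq:coeq} shows that the canonical map $(\Pi_\U G_i)(S)\to\Pi_\U(G_i(S))$ is invertible. Taking $S$-components and applying its inverse defines a map
\[
 \theta\colon\Pi_\U HG_i\longrightarrow H\Pi_\U G_i ,
\]
natural in the family $(G_i)$, with $\eps\theta=\Pi_\U\eps$. For a constant family we also have $\theta e=He$, where $e\colon G\to G^\U$ denotes the diagonal into the ultrapower.

We define maps $\ell_\gamma\colon\beta_\gamma^\U\to\beta_\gamma$ recursively. The map $\ell_0$ is unique; we put $\ell_{\gamma+1}=H\ell_\gamma\circ\theta$; and at limits, $\ell_\gamma$ is induced by the earlier maps. The two equations for $\theta$ show inductively that the $\ell_\gamma$ commute with the connecting maps, and that $\ell_\gamma e=1$. We thus obtain a map $r\colon\Pi_\U\beta_i\to\beta_\mu$ whose projection at $\gamma<\mu$ is
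\[
 \Pi_\U\beta_i\xrightarrow{\ \Pi_\U p_{i,\gamma}\ }\beta_\gamma^\U\xrightarrow{\ \ell_\gamma\ }\beta_\gamma ;
\]
this makes sense because $i\geqslant\gamma$ for almost all $i$. The maps $p_{\mu,i}$ induce $q\colon\beta_\mu\to\Pi_\U\beta_i$, and $rq=1$ since $\ell_\gamma e=1$. The maps $p_{\mu,i+1}$ likewise induce $q'\colon\beta_\mu\to\Pi_\U H\beta_i$, with $\Pi_\U\eps\circ q'=q$. Now
\[
 \eps\circ Hr\circ\theta\circ q'=r\circ\Pi_\U\eps\circ q'=rq=1 .
\]
So $\eps\colon H\beta_\mu\to\beta_\mu$ has a section, and Lemma~\ref{lem:H}(ii) applies.
\end{proof}

\subsection{The lower bound}
Fix an ordinal $\alpha$ with no measurable cardinal $\mu\leqslant\alpha$. We will build a space with two points which the first $\alpha$ steps cannot separate, although no connected, locally connected topos can join them.

Let $T$ be the tree of finite, strictly decreasing sequences of ordinals below $\omega\cdot\alpha+\omega$, with root the empty sequence $o$. The \emph{rank} of a node is its last entry, and that of $o$ is $\omega\cdot\alpha+\omega$. There is no infinite branch, but a node of rank at least $\xi+\omega$ has descendants of rank at least $\xi$ at arbitrarily large depths. As $|T|\leqslant|\alpha|+\aleph_0$, every countably complete ultrafilter on a subset of $T$ is principal~\cite[Lemma~10.2]{Jech}.

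Let $R$ be the realisation of $T$ as a one-dimensional CW complex. Let $d\colon R\to[0,\infty)$ be the depth function, extended linearly along edges, and let $R(s)$ be the subcomplex spanned by a node $s$ and its descendants. Add a new point to form $Z=R\cup\{\infty\}$, and for integers $n\geqslant-1$ put
\[
 U_n=\{z\in R:d(z)>n\}\qquad\text{and}\qquad V_n=U_n\cup\{\infty\}.
\]
We topologise $Z$ so that $R$ is an open subspace and the $V_n$ form a neighbourhood base at $\infty$.

Let $\C$ be the full subcategory of $\Sh(Z)$ on the sheaves generated by finitely many local sections. It is essentially small, and closed under finite limits, finite coproducts, subobjects and quotients. So it is a pretopos, and contains each open set of $Z$ as a subterminal object. We view its objects as \'etale spaces. Each point $y$ of $Y\in\C$ is an element of a stalk, and stalk functors are models; so $y$ has types $\tau_\gamma(y)\in\beta_\gamma Y$. By Lemma~\ref{lem:type} with $W=[0,1]$, points joined by a path in $Y$ have the same types.

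\begin{Lemma}\label{lem:rank}
Let $s$ be a node of rank at least $\omega\cdot\gamma$, and $O\subseteq Z$ an open set containing $R(s)$ and $\infty$. Then $\tau_\gamma(s)=\tau_\gamma(\infty)$ in $\beta_\gamma O$.
\end{Lemma}
\begin{proof}
We use induction on $\gamma$; the zero and limit cases are immediate. Let $s$ have rank at least $\omega\cdot\gamma+\omega$, and let $S$ be a covering sieve on $O$. Some member of $S$ has a local section near $\infty$, so $S$ contains an inclusion $V_n\subseteq O$. Choose a descendant $s'$ of $s$ of depth greater than $n$ and rank at least $\omega\cdot\gamma$. By induction, $\tau_\gamma(s')=\tau_\gamma(\infty)$ in $\beta_\gamma V_n$. So by~\eqref{eq:type}, $\tau_{\gamma+1}(s')$ and $\tau_{\gamma+1}(\infty)$ in $\beta_{\gamma+1}O$ have the same $S$-component. But $s$ and $s'$ are joined by a path in $O$, so the same is true with $s$ in place of $s'$. As $S$ was arbitrary, we are done.
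\end{proof}

\begin{Lemma}\label{lem:conn}
There are a connected subspace $Z'\subseteq Z$ containing $o$ and $\infty$, and a geometric morphism $k\colon\Sh(Z')\to\Sh(\el\beta_\alpha)$, such that $k^*\eta$ is isomorphic to the restriction functor $M\colon\C\to\Sh(Z')$.
\end{Lemma}
\begin{proof}
Let $R'$ be the subcomplex spanned by the nodes of rank at least $\omega\cdot\alpha$, and let $Z'=R'\cup\{\infty\}$. Since $R'$ is connected and has nodes of unbounded depth, $Z'$ is connected.

By Lemma~\ref{lem:int}, it suffices to give a map $M\to\Delta\beta_\alpha$, and for this it is enough that $\tau_\alpha$ be locally constant on each \'etale space $MY$. Over $R'$ this holds because $R'$ is locally path-connected. A point over $\infty$ is $\sigma(\infty)$ for some section $\sigma\colon V_n\to Y$. Any $z\in R'\cap V_n$ is joined by a path in $V_n$ to a node of $R'$ of depth greater than $n$, so $\tau_\alpha(z)=\tau_\alpha(\infty)$ in $\beta_\alpha V_n$ by Lemma~\ref{lem:rank}. Applying $\beta_\alpha(\sigma)$, we see that $\tau_\alpha$ is constant on $\sigma(V_n\cap Z')$.
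\end{proof}

In the next lemma $h$ is only required to preserve \emph{finite} meets and joins; this is the source of the difficulty. Step (i) of the proof adapts a classical device from the study of local connectedness in Stone--\v Cech compactifications~\cite{HI}.

\begin{Lemma}\label{lem:nolink}
There is no connected, locally connected frame $L$ with a bounded lattice homomorphism $h\colon\mathcal O(Z)\to L$ and points $a,b$ such that, for all open $O\subseteq Z$, the point $a$ lies in $h(O)$ just when $o\in O$, and $b$ lies in $h(O)$ just when $\infty\in O$.
\end{Lemma}
\begin{proof}
Suppose that there is, and let $c_{-1}$ be the component of $h(R)$ containing $a$. For continuous $g\colon R\to[0,\infty)$, write $h(g<m)$ for $h(\{z\in R:g(z)<m\})$.

(i) \textbf{For each such $g$, we have $c_{-1}\leqslant\bigvee_{m\in\mathbb N}h(g<m)$.} Call this join $w$. The space $R$ is covered by the two open sets $A_j=\{z:g(z)\notin j+2\mathbb Z\}$ for $j=0,1$. If $m\in j+2\mathbb Z$, then $A_j$ is the disjoint union of the open parts where $g<m$ and where $g>m$. So a connected $c\leqslant h(A_j)$ is either below or disjoint from $h(g<m)$, for each such $m$. It is therefore either below or disjoint from $w$. These $c$ cover $h(R)=h(A_0)\vee h(A_1)$, so $w$ is complemented in $h(R)$. As $w$ contains $a$, it contains $c_{-1}$.

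(ii) \textbf{There are components $c_n$ of $h(U_n)$ with $c_{-1}\geqslant c_0\geqslant c_1\geqslant\cdots$.} We choose them so that $c_n$ is not complemented in $h(V_n)$. This holds for $n=-1$, because $h(V_{-1})=1$ is connected while $c_{-1}$ contains $a$ but not $b$.

Given $c_n$, note that $c_n\wedge h(V_{n+1})=c_n\wedge h(U_{n+1})$ is a join of components of $h(U_{n+1})$. Suppose that all of these were complemented in $h(V_{n+1})$. They would then be components of $h(V_{n+1})$, so their join would be complemented there too. But $c_n$ is also complemented in $h(U_n)$, and $h(V_n)=h(U_n)\vee h(V_{n+1})$; so $c_n$ would be complemented in $h(V_n)$, which it is not. Thus one of these components will serve as $c_{n+1}$.

(iii) \textbf{Each $c_n$ with $n\geqslant0$ selects a node of depth $n+1$.} The set $U_n$ is the disjoint union of open sets $W_s$, for $s$ of depth $n+1$, where $W_s$ consists of $R(s)$ and the open edge joining $s$ to its parent. For a set $P$ of such nodes, put $W_P=\bigcup_{s\in P}W_s$. Since $c_n$ is connected, $\{P:c_n\leqslant h(W_P)\}$ is an ultrafilter.

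We claim that it is countably complete. Given a partition $(P_i)_{i\in\mathbb N}$ of the nodes of depth $n+1$, let $g$ be $i\cdot\min(1,d-n)$ on $W_{P_i}$, and $0$ outside $U_n$. This is continuous on each closed edge, hence on $R$. By (i), $c_{n+1}$ meets $h(g<m)$ for some $m$. Now $c_{n+1}\leqslant c_n\wedge h(U_{n+1})$, and
\[
 U_{n+1}\cap\{g<m\}\subseteq W_{P_0\cup\dots\cup P_{m-1}} .
\]
So $c_n$ meets $h(W_{P_0\cup\dots\cup P_{m-1}})$, whence some $P_i$ is in the ultrafilter. This proves the claim. The ultrafilter is therefore principal, so that $c_n\leqslant h(W_{s_n})$ for some node $s_n$ of depth $n+1$.

Finally, $0\neq c_{n+1}\leqslant h(W_{s_n}\cap W_{s_{n+1}})$, so $s_{n+1}$ is a child of $s_n$. This gives an infinite branch of $T$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}, \textup{(iv)~$\Rightarrow$~(i)}]
If (i) fails, take $\C$ as above, and suppose that $\Sh(\el\beta_\alpha)$ is locally connected. As $Z'$ is connected, the morphism $k$ of Lemma~\ref{lem:conn} factors through a single component $u$ of the terminal object. Let $L$ be the frame of subobjects of $u$, let $h(O)=\eta(O)\wedge u$, and let $a,b$ be the images of $o,\infty$ under $k$. These data contradict Lemma~\ref{lem:nolink}.
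\end{proof}

By Remark~\ref{rk:same}, the case $\alpha=2$ provides, in ZFC, a small pretopos for which $\Sh(\uf_\C)$ is not locally connected.

\section{The countable case}

\subsection{Paths of models}
A \emph{path at $X$} is a model $N$ of $\C$ in $\Sh([0,1])$ with a global section of $NX$. Its stalks at $0$ and $1$ are pointed models at $X$, called its \emph{endpoints}. The \emph{path components} at $X$ are the classes of the equivalence relation on pointed models which this generates. We call a site \emph{countable} if it has size at most $\aleph_0$, and a model countable if it has countably many elements.

\begin{Thm}\label{thm:paths}
If $\C$ is a countable site, then $(M,x)\mapsto\tau_\infty(x)$ induces a bijection from the path components at $X$ to $\beta_\infty X$.
\end{Thm}

The main work lies in the following result. Its proof is a version for sites of the classical subdivision argument showing that connected, locally connected complete metric spaces are path-connected; compare~\cite{MW}.

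\begin{Prop}\label{prop:path}
Let $\A$ be a countable site whose covering sieves are all connected, and let $c\in\A$.
\begin{enumerate}[(i)]
\item There is a countable pointed model at $c$.
\item Any two countable pointed models at $c$ are the endpoints of a path.
\end{enumerate}
\end{Prop}
\begin{proof}
For any chain $c_0\leftarrow c_1\leftarrow\cdots$ in $\A$, the functor $\colim_n\A(c_n,-)$ is flat. By stability of covers, it is a model provided that each covering sieve on each $c_n$ contains some $c_m\to c_n$. Covering sieves are non-empty and countable in number, so we can build such a chain from $c_0=c$ by meeting these requirements one at a time. This proves (i).

For (ii), we construct successive finite subdivisions of $[0,1]$. We call their closed intervals \emph{segments}, and the endpoints of segments \emph{nodes}. Along with them we construct:
\begin{itemize}
\item for each segment $I$ an object $c_I$, with maps $c_{I'}\to c_I$ functorial in $I'\subseteq I$;
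\item for each node $t$ a countable model $P_t$;
\item for each node $t\in I$ an element $e_{I,t}\in P_t(c_I)$, compatibly with these maps.
\end{itemize}
At stage $0$ there is just the segment $[0,1]$, with the object $c$ and the two given pointed models.

To subdivide a segment $I=[s,t]$, suppose given a covering sieve $S$ on $c_I$, and maps $(b,y)\to(c_I,e_{I,s})$ in $\el P_s$ and $(b',y')\to(c_I,e_{I,t})$ in $\el P_t$. Since $P_s$ and $P_t$ are models, we may precompose these so that $b\to c_I$ and $b'\to c_I$ lie in $S$. As $S$ is connected, it contains a zigzag
\[
 b=b_0\leftarrow a_1\to b_1\leftarrow\dots\leftarrow a_k\to b_k=b'
\]
over $c_I$, with $k\geqslant1$. Divide $I$ into $k+1$ equal segments, with objects $b_0,\dots,b_k$. At $s$ and $t$ use the elements $y$ and $y'$. At the $j$th new node use a countable pointed model at $a_j$, given by (i); the images of its element provide the required elements for all segments so far containing that node.

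At each stage we subdivide every current segment, so that segments of stage $n$ have length at most $2^{-n}$. We arrange the choices to achieve the following for every segment $I$.
\begin{enumerate}[(a)]
\item For each covering sieve $S$ on $c_I$, there is a stage at which all segments $I'\subseteq I$ have $c_{I'}\to c_I$ in $S$.
\item For each endpoint $t$ of $I$, the elements $e_{I',t}$ exhibit $P_t$ as $\colim\A(c_{I'},-)$, taken over the segments $I'\subseteq I$ containing $t$.
\end{enumerate}
An instance of (a) is met in one stage, by using the pullbacks of $S$. Condition (b) asks that each element of $P_t$ be the image of some $e_{I',t}$, and that any two maps out of $c_{I'}$ which agree on $e_{I',t}$ be equalised by some $c_{I''}\to c_{I'}$ with $t\in I''$. Each instance of this is met in one stage by a suitable choice of $(b,y)$ or $(b',y')$, since $\el P_t$ is cofiltered. Countably many instances arise at each stage, and an instance once met remains so; hence we can meet them all.

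If $t$ is not a node, put $P_t=\colim_{I\ni t}\A(c_I,-)$, which is a model by (a), and let $e_{I,t}$ be the class of the identity. Now for \emph{every} $t\in[0,1]$, and every nested sequence of segments $I$ shrinking to $t$, the elements $e_{I,t}$ give an isomorphism
\begin{equation}\label{eq:stalk}
 \colim\nolimits_I\A(c_I,-)\cong P_t .
\end{equation}

For $a\in\A$, define a sheaf $Na$ on $[0,1]$ as follows. A section over $O$ is a family $(x_u\in P_ua)_{u\in O}$ such that each point of $O$ has a neighbourhood in $O$ which is a finite union of segments $I$, on each of which $x_u=P_u(f_I)e_{I,u}$ for some $f_I\colon c_I\to a$. This is functorial in $a$.

We claim that evaluation $(Na)_t\to P_ta$ is bijective. The one or two segments of stage $n$ containing $t$ form a neighbourhood of $t$. By~\eqref{eq:stalk}, for large $n$, a given element of $P_ta$ has the form $P_t(f_I)e_{I,t}$ for each of them. These segments overlap only at $t$, so the $f_I$ define a section near $t$; this proves surjectivity. If two sections agree at $t$, then by~\eqref{eq:stalk} the maps representing them on these segments become equal for large $n$; this proves injectivity.

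So the stalks of $N$ are the models $P_t$. Being a model is a geometric condition, and can be tested on stalks; thus $N$ is a model. Together with the global section $(e_{[0,1],t})_t$ of $Nc$, it is the required path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
The map is well defined by Lemma~\ref{lem:type}. Any $t\in\beta_\infty X$ lies in a countable cosheaf $G\subseteq\beta_\infty$, by Lemma~\ref{lem:small}(ii), and Proposition~\ref{prop:path} applies to $\A=\el G$. Part (i) and Lemma~\ref{lem:int} give a pointed model $(M,x)$ of $\C$ with a map $M\to G$ sending $x$ to $t$. Thus $\tau_\infty(x)=t$, which proves surjectivity.

For injectivity, we first reduce to countable models. Any pointed model has a countable pointed submodel, obtained by closing under witnesses for flatness and for covers. The inclusion is a model in sheaves on Sierpi\'nski space, and pulls back to a path along the map from $[0,1]$ which sends only $0$ to the closed point.

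So let $(M,x)$ and $(M',x')$ be countable, with the same type $t$. Choose a countable cosheaf $G\subseteq\beta_\infty$ containing the images of $M$ and $M'$. By Lemma~\ref{lem:int}, our two pointed models come from countable pointed models of $\el G$ at $(X,t)$. These are joined by a path, by Proposition~\ref{prop:path}(ii). Applying~\eqref{eq:int}, which commutes with stalks, gives a path from $(M,x)$ to $(M',x')$.
\end{proof}

\subsection{Relation to connectedness in topology}
We end with an example showing that the passage from $\beta$ to $\beta_\infty$ contains, as a special case, the passage from components to path components.

\begin{Ex}\label{ex:spaces}
Let $K$ be a compact Hausdorff space, let $D$ be a bounded sublattice of $\mathcal O(K)$ which is a base, and let $\C$ be the classifying pretopos of $D$. Models of $\C$ in sheaves on a space $W$ are continuous maps from $W$ to the space $\Spec D$ of prime filters.

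Sending a point to its filter of basic neighbourhoods defines $i\colon K\to\Spec D$. By compactness and regularity, each prime filter $p$ converges to a unique point $r(p)$, and $r$ is continuous. We have $ri=1$ and $ir(p)\subseteq p$, so that $p$ is joined to $ir(p)$ by a path. Hence the path components of models of $\C$ are those of $K$.

If $K$ is metrisable and $D$ is countable, then $\C$ may be taken countable. So $\beta_\infty(1)$ is the set of path components of $K$, whereas $\beta(1)$ is its set of components. The closed topologist's sine curve thus gives a countable pretopos for which $\beta$ is not a cosheaf.

If instead $K$ is the closed long segment, which is connected and locally connected, then its two ends have the same $\infty$-type by Lemma~\ref{lem:type}, yet lie in different path components. So countability cannot be dropped from Theorem~\ref{thm:paths}.
\end{Ex}

\end{document}
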